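# A Short Proof of the Meta-Learning Guarantees in Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Harris et al. (2023) showed that optimistic gradient descent, restarted at the mean of earlier solutions, solves a sequence of zero-sum games at a rate governed by the variance of those solutions. Their analysis combines two RVU regret bounds, a path-length estimate, a conversion from path length to equilibrium gap, and a regret bound for follow the leader. We give a self-contained proof that needs none of these. Within a game, factoring a difference of squares controls the regret and the equilibrium gap together. Across games, an exact identity accounts for the cost of learning the initialization. We recover both main zero-sum theorems for the same algorithms, with smaller constants, and the multiplayer welfare theorem follows as well. The logarithmic dependence on the number of games disappears from the iteration bound, and also from the duality-gap bound if the learning rate is doubled.

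## 1 Introduction

A player who has solved many related games should be able to solve the next one faster. Harris et al. (2023) made this precise by introducing *meta-learning in games*. In their scheme, each player runs *optimistic gradient descent* (OGD) within a game, and begins the next game at the average of the solutions found so far.

Their main result, for zero-sum games, has two forms. Their Theorem 3.1 bounds the duality gap of the average strategies by the variance of the optima in hindsight. Their Theorem 3.2 bounds the time for the iterates themselves to reach an approximate equilibrium by the variance of the Nash equilibria.

The algorithm consists only of projections and averages, yet its analysis draws on several theorems from online learning. *How much of that theory do the guarantees require?* We show that the basic properties of the Euclidean projection, and expanding squares, are enough.

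### 1.1 Overview of Our Results

The proof has two steps. First, the regret of OGD against a comparator $w$ satisfies

$$
2\eta\,\mathrm{Reg}(w)+\|p\|^2-\|e\|^2\le\|w-z_0\|^2,
$$

where $z_0$ is the initialization, $p$ lists all the steps of the run, and $e$ lists all its prediction errors. We factor $\|p\|^2-\|e\|^2$. The factor $\|p\|+\|e\|$ controls the equilibrium gaps of the iterates, and the triangle inequality shows that the other factor is at least a fixed fraction of it (Lemma A.1).

Second, let $D_t$ be the distance from the initialization of game $t$ to its solution, and let $V^2$ be the variance of the $T$ solutions. Then

$$
\sum_{t=1}^T\Big(1-\frac1t\Big)D_t^2=TV^2
$$

(Lemma A.2). Each theorem follows by choosing $w$ and averaging over $t$. Table 1 lists what these two steps replace.

**Table 1.** The ingredients of the two proofs. A dagger marks a result that Harris et al. import from another paper.

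| Purpose | Harris et al. (2023) | Here |
|---|---|---|
| Regret in one game | RVU bound† (Theorem B.1); cancellation across players (Corollary B.2) | Lemma A.1 |
| Equilibrium gap of the iterates | Second RVU bound† (Theorem C.6); path lengths (Proposition C.3, Corollary C.7); conversion to the gap† (Anagnostides et al., 2022, Claim A.14) | Lemma A.1 |
| Learning the initialization | Regret of follow the leader on Bregman losses† (Proposition B.4); a Lipschitz estimate for those losses; identification of the leader (Claim B.5) | Lemma A.2 |

The other results of that paper, including its lower bound and its theorems on potential games, correlated equilibria and Stackelberg games, are not treated here.

### 1.2 Related Work

OGD goes back to Popov (1980), whose proof is reviewed by Orabona (2026). Its regret analysis is due to Chiang et al. (2012) and Rakhlin and Sridharan (2013), and Syrgkanis et al. (2015) formulated the RVU property ("regret bounded by variation in utilities"). Our one-step inequality (7) is the standard one for this method. See, for example, Hsieh et al. (2019), who also allow learning rates up to $1/(2L)$.

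We measure approximate equilibrium by the *tangent residual* of Cai, Oikonomou and Zheng (2022). Best-iterate bounds on it are known from their work and from the survey of Tran-Dinh (2023).

The closest precedent for our treatment of $\|p\|^2-\|e\|^2$ is the hybrid proximal extragradient method (Solodov and Svaiter, 1999; Monteiro and Svaiter, 2010). That method requires each error to be at most a fixed fraction of the corresponding step. In OGD the error also depends on earlier steps. We observe that the requirement nevertheless holds for the whole trajectory, viewed as one vector, and that this suffices.

The outline of bounding each task by a distance and then learning the initialization comes from Khodak et al. (2019) and Harris et al. (2023). Logarithmic regret for follow the leader under squared loss is classical (Cesa-Bianchi and Lugosi, 2006). The identity we use instead is the variance recurrence of Welford (1962), and exact regret formulas of this kind appear in Azoury and Warmuth (2001). Anagnostides et al. (2023) give another analysis of meta-learning in games, through a dynamic RVU bound. Their similarity measure is the path variation of the equilibria rather than their variance.

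## 2 Our Setup: OGD on a Sequence of Games

**Notation.** Vector norms are Euclidean, and $[T]=\{1,\dots,T\}$. The projection $\Pi$ onto a nonempty closed convex set $\mathcal Z$ satisfies

$$
\langle y-\Pi y,\;v-\Pi y\rangle\le0\qquad\text{for all }v\in\mathcal Z, \tag{1}
$$

$$
\|\Pi y-\Pi y'\|\le\|y-y'\|. \tag{2}
$$

**The games.** There are $n\ge2$ players and $T$ games, each played for $m$ iterations. Player $k$ has a nonempty convex compact strategy set $\mathcal X_k$ of diameter $\Omega_k$. Profiles $z=(x_1,\dots,x_n)$ lie in $\mathcal Z=\prod_k\mathcal X_k$, whose diameter $\Omega$ satisfies $\Omega^2=\sum_k\Omega_k^2$. We assume $\Omega>0$ and put $\Omega_{\max}=\max_k\Omega_k$.

In game $t$, player $k$ has utility $u_k^{(t)}(z)=\langle x_k,G_k^{(t)}(x_{-k})\rangle$, where $G_k^{(t)}$ is $L$-Lipschitz. Since $\sum_k\|x_{-k}-x'_{-k}\|^2=(n-1)\|z-z'\|^2$, the joint field $G^{(t)}=(G_1^{(t)},\dots,G_n^{(t)})$ is Lipschitz with constant

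$$
\Lambda=L\sqrt{n-1}.
$$

**Regret and equilibria.** If $z^{(t,1)},\dots,z^{(t,m)}$ are the profiles played in game $t$, let

$$
\mathrm{Reg}^{(t)}(w)=\sum_{i=1}^m\big\langle G^{(t)}(z^{(t,i)}),\,w-z^{(t,i)}\big\rangle .
$$

This expression separates over the players. Its maximum over $w\in\mathcal Z$ is the sum $\sum_k\mathrm{Reg}_k^{(t)}$ of their external regrets, and a maximizer is a profile of *optima in hindsight*.

A profile is a *$\delta$-approximate Nash equilibrium* if no player gains more than $\delta$ by deviating. The *residual* $\rho^{(t)}(z)$ is the least $\rho\ge0$ such that

$$
\langle G^{(t)}(z),\,v-z\rangle\le\rho\,\|v-z\|\qquad\text{for all }v\in\mathcal Z. \tag{3}
$$

When $v$ differs from $z$ only in one player's strategy, the left side of (3) is that player's gain. Hence $z$ is an $\Omega_{\max}\rho^{(t)}(z)$-approximate Nash equilibrium.

**The algorithm.** Fix any $c_0\in\mathcal Z$ and a learning rate $\eta>0$. Game $t$ starts at $z^{(t,0)}=\hat z^{(t,0)}=c_{t-1}$, and for $i\in[m]$,

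$$
\begin{aligned}
z^{(t,i)}&=\Pi\big(\hat z^{(t,i-1)}+\eta\,G^{(t)}(z^{(t,i-1)})\big),\\
\hat z^{(t,i)}&=\Pi\big(\hat z^{(t,i-1)}+\eta\,G^{(t)}(z^{(t,i)})\big).
\end{aligned}\tag{4}
$$

After the game, the players record an *anchor* $a_t\in\mathcal Z$ and set $c_t=\frac1t\sum_{s\le t}a_s$. Projections and averages act on each player's coordinates separately. When the anchors are optima in hindsight or Nash equilibria, this is exactly the algorithm of Harris et al.

The variance of the anchors is

$$
V^2=\frac1T\min_{w\in\mathcal Z}\sum_{t=1}^T\|a_t-w\|^2=\sum_{k=1}^nV_k^2,
$$

where $V_k^2$ is the same quantity for player $k$'s coordinates.

## 3 Meta-Learning Guarantees

We state the results for zero-sum games first and for general-sum games second. The complete proofs are in Appendix A.

### 3.1 Zero-Sum Games

Let game $t$ be $\min_{x\in\mathcal X}\max_{y\in\mathcal Y}x^\top A^{(t)}y$, where $A^{(t)}$ has spectral norm at most $L$. Then $G^{(t)}(x,y)=(-A^{(t)}y,\,A^{(t)\top}x)$, $\Lambda=L$, and $\Omega^2=\Omega_{\mathcal X}^2+\Omega_{\mathcal Y}^2$. For the average strategies $\bar x^{(t)},\bar y^{(t)}$ over the $m$ iterations of game $t$, let

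$$
\mathrm{DualGap}^{(t)}=\max_{y\in\mathcal Y}\bar x^{(t)\top}A^{(t)}y-\min_{x\in\mathcal X}x^\top A^{(t)}\bar y^{(t)} .
$$

**Theorem 3.1 (Average strategies).** *Let the anchors be optima in hindsight, and let $\eta=\frac1{4L}$. Then*

$$
\frac1T\sum_{t=1}^T\mathrm{DualGap}^{(t)}
=\frac1{mT}\sum_{t=1}^T\big(\mathrm{Reg}_x^{(t)}+\mathrm{Reg}_y^{(t)}\big)
\le\frac{2L}{m}\big(V_x^2+V_y^2\big)+\frac{2L(1+\log T)}{mT}\,\Omega^2 .
$$

*If instead $\eta=\frac1{2L}$, the last term can be replaced by $\frac{L}{mT}\Omega^2$.*

The first assertion is Theorem 3.1 of Harris et al. (in detailed form, their Corollary C.2), with $2L$ in place of $8L$ in the last term.

For the iterates themselves, let $V_{\mathrm{NE}}^2$ be the largest value of $V^2$ over all choices of one Nash equilibrium from each game. For $\epsilon>0$, put

$$
B=\frac{2V_{\mathrm{NE}}^2}{\epsilon^2}+\frac{8(1+\log T)}{T\epsilon^2}\,\Omega^2 .
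$$

**Theorem 3.2 (Iterates).** *Let each $a_t$ be a Nash equilibrium of game $t$, and let $\eta\le\frac1{4L}$. Let $N_t$ count the $i\in[m]$ for which $z^{(t,i)}$ is not a $(2\epsilon\,\Omega_{\max}/\eta)$-approximate Nash equilibrium. Then, for every $m$,*

$$
\frac1T\sum_{t=1}^TN_t\le\min\left\{\frac B4,\;\frac{V_{\mathrm{NE}}^2}{\epsilon^2}+\frac{\Omega^2}{2T\epsilon^2}\right\}.
$$

Theorem 3.2 of Harris et al. (in detailed form, their Theorem C.8) states that an average game reaches the weaker accuracy $\epsilon\,(2\Omega_{\max}/\eta+\|A^{(t)}\|_2)$ within $\lceil B\rceil$ iterations. To recover it, take $m\ge\lceil B\rceil$. If $N_t<B$, then one of the first $\lceil B\rceil$ iterates of game $t$ has the required accuracy. This holds for every game whose count is at most the average and, by Markov's inequality, for at least three quarters of all games.

The bound is uniform in $m$, so the mean index of the first accurate iterate is also at most $1+B/4$. The additive $1$, like the ceiling, reflects that each game takes at least one iteration.

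**Extensions.** The proof of Theorem 3.2 uses only one property of the anchors, namely $\mathrm{Reg}^{(t)}(a_t)\ge0$. The theorem therefore holds, with $V^2$ in place of $V_{\mathrm{NE}}^2$, for any anchors with this property.

- The players' own average strategies qualify, because (10) below vanishes at $(\bar x^{(t)},\bar y^{(t)})$. With these anchors no exact equilibrium is needed. Optima in hindsight qualify too, since they maximize the regret.
- Let $G^{(t)}=-F^{(t)}$ for $L$-Lipschitz operators $F^{(t)}$ on any convex compact set. Points with the *MVI property*, meaning $\langle F^{(t)}(z),z-a_t\rangle\ge0$ for all $z$, qualify. By (3), an iterate with $\eta\rho\le2\epsilon$ solves the variational inequality to accuracy $2\epsilon\Omega/\eta$. This recovers Theorem C.17 of Harris et al.

### 3.2 General-Sum Games

Let $\mathrm{SW}^{(t)}=\sum_ku_k^{(t)}$ be the social welfare and $\mathrm{OPT}^{(t)}$ its maximum. Following Roughgarden (2015), game $t$ is *$(\lambda_t,\mu_t)$-smooth*, with $\lambda_t,\mu_t>0$, if some profile $z^\star$ satisfies

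$$
\sum_{k=1}^nu_k^{(t)}(x_k^\star,x_{-k})\ge\lambda_t\mathrm{OPT}^{(t)}-\mu_t\mathrm{SW}^{(t)}(z)\qquad\text{for all }z\in\mathcal Z .
$$

**Theorem 3.3 (Social regret and welfare).** *Let the anchors be optima in hindsight, let $\eta=\frac1{4L\sqrt{n-1}}$, and put*

$$
K=2L\sqrt{n-1}\left(\sum_{k=1}^nV_k^2+\frac{1+\log T}{T}\,\Omega^2\right).
$$

*Then $\frac1T\sum_t\sum_k\mathrm{Reg}_k^{(t)}\le K$. If each game $t$ is $(\lambda_t,\mu_t)$-smooth, then also*

$$
\frac1{mT}\sum_{t=1}^T\sum_{i=1}^m\mathrm{SW}^{(t)}(z^{(t,i)})\ge\frac1T\sum_{t=1}^T\frac{\lambda_t}{1+\mu_t}\mathrm{OPT}^{(t)}-\frac Km .
$$

This contains Theorems B.3 and 3.6 of Harris et al.

## 4 Conclusions and Future Research

One inequality within a game and one identity across games give the duality-gap, iteration and welfare guarantees for meta-learned OGD. Our arguments rely on Euclidean geometry. It would be useful to have an equally direct treatment of the entropic and log-barrier dynamics used for correlated equilibria, where the initialization must be kept away from the boundary.

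## References

- I. Anagnostides, I. Panageas, G. Farina and T. Sandholm. On last-iterate convergence beyond zero-sum games. *ICML*, 2022. arXiv:2203.12056.
- I. Anagnostides, I. Panageas, G. Farina and T. Sandholm. On the convergence of no-regret learning dynamics in time-varying games. *NeurIPS*, 2023. arXiv:2301.11241.
- K. S. Azoury and M. K. Warmuth. Relative loss bounds for on-line density estimation with the exponential family of distributions. *Machine Learning* 43, 2001.
- Y. Cai, A. Oikonomou and W. Zheng. Tight last-iterate convergence of the extragradient and the optimistic gradient descent-ascent algorithm for constrained monotone variational inequalities. arXiv:2204.09228, 2022.
- N. Cesa-Bianchi and G. Lugosi. *Prediction, Learning, and Games*. Cambridge University Press, 2006.
- C.-K. Chiang, T. Yang, C.-J. Lee, M. Mahdavi, C.-J. Lu, R. Jin and S. Zhu. Online optimization with gradual variations. *COLT*, 2012.
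- K. Harris, I. Anagnostides, G. Farina, M. Khodak, Z. S. Wu and T. Sandholm. Meta-learning in games. *ICLR*, 2023. arXiv:2209.14110.
- Y.-G. Hsieh, F. Iutzeler, J. Malick and P. Mertikopoulos. On the convergence of single-call stochastic extra-gradient methods. *NeurIPS*, 2019. arXiv:1908.08465.
- M. Khodak, M.-F. Balcan and A. Talwalkar. Adaptive gradient-based meta-learning methods. *NeurIPS*, 2019. arXiv:1906.02717.
- R. D. C. Monteiro and B. F. Svaiter. On the complexity of the hybrid proximal extragradient method for the iterates and the ergodic mean. *SIAM Journal on Optimization* 20, 2010.
- F. Orabona. Last-iterate convergence of optimistic multiplicative weight update. arXiv:2606.11773, 2026.
- L. D. Popov. A modification of the Arrow–Hurwicz method for search of saddle points. *Mathematical Notes* 28, 1980.
- A. Rakhlin and K. Sridharan. Optimization, learning, and games with predictable sequences. *NeurIPS*, 2013.
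- T. Roughgarden. Intrinsic robustness of the price of anarchy. *Journal of the ACM* 62, 2015.
- M. V. Solodov and B. F. Svaiter. A hybrid approximate extragradient–proximal point algorithm using the enlargement of a maximal monotone operator. *Set-Valued Analysis* 7, 1999.
- V. Syrgkanis, A. Agarwal, H. Luo and R. E. Schapire. Fast convergence of regularized learning in games. *NeurIPS*, 2015.
- Q. Tran-Dinh. Sublinear convergence rates of extragradient-type methods: a survey on classical and recent developments. arXiv:2303.17192, 2023.
- B. P. Welford. Note on a method for calculating corrected sums of squares and products. *Technometrics* 4, 1962.

## A Proofs from Section 3

### A.1 Within a Game

Fix a game, drop the index $t$, and write $z_i,\hat z_i$ for the iterates (4).

**Lemma A.1.** *Let $G$ be $\Lambda$-Lipschitz on a closed convex set $\mathcal Z$, and let $\theta=\eta\Lambda\le\frac12$. For every $w\in\mathcal Z$,*

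$$
2\eta\,\mathrm{Reg}(w)+(1-2\theta)\sum_{i=1}^m\big(\eta\rho(z_i)\big)^2\le\|w-z_0\|^2. \tag{5}
$$

*Proof.* Put

$$
g_i=\eta G(z_i),\qquad e_i=g_i-g_{i-1},\qquad p_i=z_i-\hat z_{i-1},\qquad q_i=\hat z_i-z_i .
$$

Applied to the two projections in (4), property (1) says that for all $v,w\in\mathcal Z$,

$$
\langle g_i,v-z_i\rangle\le\langle p_i+e_i,\,v-z_i\rangle,
\qquad
\langle g_i,w-\hat z_i\rangle\le\langle p_i+q_i,\,w-\hat z_i\rangle. \tag{6}
$$

The first inequality gives $\eta\rho(z_i)\le\|p_i+e_i\|$.

Now take $v=\hat z_i$ and add the two inequalities. Since $p_i+q_i=\hat z_i-\hat z_{i-1}$,

$$
\begin{aligned}
2\langle g_i,w-z_i\rangle
&\le\|w-\hat z_{i-1}\|^2-\|w-\hat z_i\|^2-\|p_i+q_i\|^2+2\langle p_i+e_i,q_i\rangle\\
&=\|w-\hat z_{i-1}\|^2-\|w-\hat z_i\|^2-\|p_i\|^2+\|e_i\|^2-\|e_i-q_i\|^2 .
\end{aligned}\tag{7}
$$

Drop the last square and sum over $i$. With the concatenated vectors $p=(p_1,\dots,p_m)$ and $e=(e_1,\dots,e_m)$, we obtain

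$$
2\eta\,\mathrm{Reg}(w)+\|p\|^2-\|e\|^2\le\|w-z_0\|^2. \tag{8}
$$

Lipschitz continuity gives $\|e_i\|\le\theta\|z_i-z_{i-1}\|=\theta\|p_i+q_{i-1}\|$. Also $q_0=0$, and $\|q_i\|\le\|e_i\|$ for $i\ge1$ by (2). The triangle inequality for the concatenated vectors therefore yields $\|e\|\le\theta(\|p\|+\|e\|)$. Equivalently, $\|p\|-\|e\|\ge(1-2\theta)(\|p\|+\|e\|)$. Hence

$$
\|p\|^2-\|e\|^2\ge(1-2\theta)\big(\|p\|+\|e\|\big)^2\ge(1-2\theta)\|p+e\|^2\ge(1-2\theta)\sum_{i=1}^m\big(\eta\rho(z_i)\big)^2 .
$$

Substituting into (8) proves (5). ∎

### A.2 Across Games

Let $D_t=\|a_t-c_{t-1}\|$, so that $D_t^2$ is the right side of (5) in game $t$ when $w=a_t$.

**Lemma A.2.** *For any anchors, $\sum_{t=1}^T(1-\frac1t)D_t^2=TV^2$. Consequently,*

$$
\frac1T\sum_{t=1}^TD_t^2\le\min\left\{V^2+\frac{1+\log T}{T}\,\Omega^2,\;\;2V^2+\frac{\Omega^2}{T}\right\}. \tag{9}
$$

*Proof.* Since $c_t=(1-\frac1t)c_{t-1}+\frac1ta_t$, expanding the squares gives, for every $w$,

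$$
\|a_t-w\|^2=\Big(1-\frac1t\Big)D_t^2+t\,\|c_t-w\|^2-(t-1)\,\|c_{t-1}-w\|^2 .
$$

Summing over $t$ gives

$$
\sum_{t=1}^T\|a_t-w\|^2=\sum_{t=1}^T\Big(1-\frac1t\Big)D_t^2+T\,\|c_T-w\|^2 .
$$

Minimizing over $w\in\mathcal Z$ proves the identity, because $c_T\in\mathcal Z$.

Each $D_t$ is at most $\Omega$. The first bound in (9) follows from $\sum_tD_t^2/t\le(1+\log T)\Omega^2$. The second follows from $D_1\le\Omega$ and $1-\frac1t\ge\frac12$ for $t\ge2$. ∎

### A.3 Implications for Zero-Sum and General-Sum Games

In a zero-sum game $\langle G^{(t)}(z),z\rangle=0$ for every $z$, so

$$
\mathrm{Reg}^{(t)}(x,y)=m\big(\bar x^{(t)\top}A^{(t)}y-x^\top A^{(t)}\bar y^{(t)}\big). \tag{10}
$$

*Proof of Theorem 3.1.* The anchor $a_t$ maximizes (10). By Lemma A.1,

$$
m\,\mathrm{DualGap}^{(t)}=\mathrm{Reg}_x^{(t)}+\mathrm{Reg}_y^{(t)}=\mathrm{Reg}^{(t)}(a_t)\le\frac{D_t^2}{2\eta}.
$$

Average over $t$, using the first bound in (9) when $\eta=\frac1{4L}$ and the second when $\eta=\frac1{2L}$. ∎

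*Proof of Theorem 3.2.* The equilibrium $a_t=(x^\star,y^\star)$ satisfies

$$
\bar x^{(t)\top}A^{(t)}y^\star\ge x^{\star\top}A^{(t)}y^\star\ge x^{\star\top}A^{(t)}\bar y^{(t)},
$$

so $\mathrm{Reg}^{(t)}(a_t)\ge0$ by (10). Every iterate counted by $N_t$ has $\eta\rho>2\epsilon$ by (3), and $1-2\theta\ge\frac12$. Lemma A.1 thus gives $2\epsilon^2N_t\le D_t^2$. Average over $t$, and apply both bounds in (9) with $V^2\le V_{\mathrm{NE}}^2$. ∎

*Proof of Theorem 3.3.* Lemma A.1 gives $\sum_k\mathrm{Reg}_k^{(t)}=\mathrm{Reg}^{(t)}(a_t)\le2\Lambda D_t^2$. By (9), the average of $2\Lambda D_t^2$ over $t$ is at most $K$, which proves the first claim. If $z^\star$ witnesses the smoothness of game $t$, then

$$
2\Lambda D_t^2\ge\mathrm{Reg}^{(t)}(a_t)\ge\mathrm{Reg}^{(t)}(z^\star)\ge m\lambda_t\mathrm{OPT}^{(t)}-(1+\mu_t)\sum_{i=1}^m\mathrm{SW}^{(t)}(z^{(t,i)}).
$$

Divide by $m(1+\mu_t)$, use $D_t^2/(1+\mu_t)\le D_t^2$, and average over $t$. ∎
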